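\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\ex}{\Sigma^{\mathrm{ex}}}

\begin{document}

\title[Cluster braid groups acting on triangle groups]{Faithfulness of cluster braid group actions on triangle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berenstein, Huang and Retakh constructed an action of the braid group of a triangulated marked surface on its noncommutative triangle group, and conjectured that it is faithful apart from two exceptions. We determine exactly which oriented surfaces, with arbitrary punctures and orbifold points, give a faithful action. The conjecture holds in the finite types and in two families of arbitrary genus, but fails for most punctured surfaces. For all surfaces with boundary we compute the kernel.
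\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A triangulation $\Delta$ of a marked surface $\Sigma$ determines a triangle group $\TT_\Delta$, which serves as a noncommutative cluster \cite{BR}. In \cite{BHR}, Berenstein, Huang and Retakh attach to $\Delta$ a braid group $Br_\Delta$, the automorphism group of $\Delta$ in a groupoid of flips. Monomial mutations then give an action
\[\pi_\Delta:Br_\Delta\to Aut(\TT_\Delta),\]
whose image is the cluster braid group $\underline{Br}_\Delta$. They prove that $\pi_\Delta$ is injective in types $A$ and $C$ and for the once-punctured bigon. They conjecture injectivity for every connected surface other than the sphere with four punctures and the projective plane with two \cite[Conjecture 4.12]{BHR}.

\subsection{Faithful actions}
Throughout, $\Sigma$ is connected and, as in \cite[Section 2.1]{BHR}, oriented. Its set of ordinary punctures is $P$. Its set of \emph{orbifold points}, that is, special punctures and $0$-punctures, is $X$. We leave out the degenerate surfaces: spheres with at most three marked points, monogons with at most one interior marked point, and the bigon with none. Let $\ex$ be the torus with one boundary component, one marked point on it, and no other marked points.

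\begin{theorem}\label{th:main}
The action $\pi_\Delta$ is faithful if and only if one of the following holds.

$(a)$ $\Sigma$ has boundary, $P=\emptyset$, and $\Sigma\ne\ex$.

$(b)$ $\Sigma$ has boundary, $|P|=1$, and $X=\emptyset$.

$(c)$ $\Sigma$ is the once-punctured torus.
\end{theorem}

The proof is completed in Section \ref{sec:main}. With the identifications of \cite[Theorem 1.4]{BHR}, the theorem specializes as follows. Types $B$ and $D$ were left open after \cite[Theorem 1.3]{BHR}.

\begin{corollary}
The Artin groups of types $A,B,C,D,\hat A,\hat C$ act faithfully on the corresponding triangle groups. Those of types $\hat B$ and $\hat D$ never do.
\end{corollary}

In type $D$ this is close to the faithfulness of the geometric monodromy, due to Perron and Vannier \cite{PV}.

\subsection{The kernel}
Let $S$ be the compact surface underlying $\Sigma$, let $Y=S\setminus(P\cup X)$, and let $Z$ consist of one point in each triangle of $\Delta$. For $q\in P\cup X$, write $L_q$ for a braid that carries one point of $Z$ along an arc to $q$, once clockwise around $q$, and back. Let $B(\Sigma)$ be the braid group of $Z$ in $Y$ modulo the relations $L_p^2=1$, $p\in P$. Summing the strands gives a homomorphism
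\[B(\Sigma)\to A(\Sigma):=H_1(S\setminus P)/\langle 2[p]:p\in P\rangle,\]
where $[p]$ is a small loop around $p$. Denote its kernel by $N(\Sigma)$. In Section \ref{sec:theta} we realize flips by braids, which gives a homomorphism $\Theta:Br_\Delta\to N(\Sigma)$.

\begin{theorem}\label{th:iso}
If $\Sigma$ is not the once-punctured torus, then $\Theta$ is surjective. If $\Sigma$ has boundary and $\Sigma\neq\ex$, then $\Theta$ is an isomorphism.
\end{theorem}

For unpunctured surfaces the isomorphism is due to King and Qiu \cite{KQ}, who build on \cite{Kr,QZ1}. For surfaces with boundary and ordinary punctures it is due to Qiu and Zhou \cite{QZ2}, who indicate without proof an extension to orbifold points. The relation $L_p^2=1$ goes back to Allcock \cite{A}, and kernels such as $N(\Sigma)$ are studied in \cite{Q}. Section \ref{sec:iso} gives an independent proof that covers all these cases.

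A \emph{collision twist} is one of the following mapping classes. Here $D_c$ is the Dehn twist about the boundary $c$ of a disk that contains exactly two points of $P\cup X\cup Z$.

$\bullet$ $D_c$, if both points lie in $P$.

$\bullet$ $D_c^2$, if one point lies in $P$ and the other in $X$.

\noindent Mapping classes act on $B(\Sigma)$ by conjugation.

\begin{theorem}\label{th:kernel}
If $\Sigma$ has boundary, then $\ker\pi_\Delta=\Theta^{-1}(K)$. Here $K\subset N(\Sigma)$ is generated by the commutators $[b,D]$, where $b\in B(\Sigma)$ and $D$ is a collision twist.
\end{theorem}

This is proved in Section \ref{sec:kernel}.

\begin{example}\label{ex:D4}
Divide the twice-punctured bigon (type $\hat D_4$) by an arc $\delta$ into two once-punctured bigons, with radii $\alpha,\alpha'$ and $\beta,\beta'$. Then
\[[\,T_\alpha^{-1}T_{\alpha'},\ T_\delta T_\beta^{-1}T_{\beta'}T_\delta^{-1}\,]\]
is a nontrivial element of $\ker\pi_\Delta$, where $T_\gamma$ is the standard generator at $\gamma$. This is checked at the end of Section \ref{sec:main}.
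\end{example}

For closed surfaces we decide faithfulness, but we do not determine the whole kernel.

\subsection{The exceptional torus}
The arcs of any triangulation of $\ex$ have a unique labelling in which the triangles, read clockwise, are $(1,2,3)$, $(1,2,4)$ and $(3,4,\partial)$. Write $Br_m(u,v)$ for the relation $uvu\cdots=vuv\cdots$ with $m$ letters on each side.

\begin{theorem}\label{th:torus}
For $\Sigma=\ex$, the relation
\begin{equation}\label{eq:missing}
Br_3(T_4T_2T_4^{-1},\,T_3^{-1}T_1T_3)
\end{equation}
fails in $Br_\Delta$. Its relator normally generates $\ker\Theta=\ker\pi_\Delta$.
\end{theorem}

The failure is detected in Section \ref{sec:torus} by an explicit representation in $SL_2(\Z)$. Consequently $\ex$ must be excluded from the isomorphism of \cite{KQ}. It must also be excluded from the presentation in \cite[Theorem 3.30]{BHR}, whose first relation (R6) is equivalent to \eqref{eq:missing}. For $\ex$, that presentation describes $\underline{Br}_\Delta$ rather than $Br_\Delta$. Neither of these two results is used in the proofs of our theorems.

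\section{Notation and basic results on flips, braids and triangle groups}

Morphisms and braids are composed from right to left, and paths in a surface from left to right. For standard facts on mapping class groups see \cite{FM}.

\subsection{The groupoid of flips}
Each boundary component carries a marked point, and $P\neq\emptyset$ if $S$ is closed. A triangulation contains a loop around each point of $X$, which we call an \emph{orbifold loop}. By \emph{triangles} we mean the faces outside these loops. If $S$ has genus $g$ and $b$ boundary components, and $I_b$ is the set of boundary marked points, then the number of triangles is
\begin{equation}\label{eq:n}
n=4g+2b+|I_b|-4+2|P|+|X|.
\end{equation}
An internal non-pending arc is \emph{flippable} unless it is the folded side of a self-folded triangle. Flipping the loop of a self-folded triangle lowers the number of such triangles, so some triangulation has none.

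Write $\alpha\to\beta$ if $\beta$ immediately follows $\alpha$ clockwise in some triangle. We use the presentation of the groupoid of flips given in \cite[Theorem 3.7]{BHR}, in the notation of \cite{KQ}. Its objects are the triangulations, and its generators are the flips $h_\alpha:\Delta\to\mu_\alpha\Delta$. Let $T_\alpha\in Br_\Delta=Aut(\Delta)$ be the flip at $\alpha$ followed by the flip at the new arc.

Let $\alpha,\beta$ be distinct flippable arcs with $\alpha\not\to\beta$. Flipping them alternately produces a line or a cycle of triangulations. Write $x$ for the flips in the direction that starts with $h_\alpha$, and $y$ for those in the opposite direction. The defining relations are as follows.
\begin{itemize}
\item[(G1)] $x^2=y^m$. Here $m=2$ if $\alpha,\beta$ share no triangle. If they share exactly one, then $m=3$ when neither is an orbifold loop and $m=4$ when exactly one is. In the other cases there is no such relation.
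\item[(G2)] $x^2y=yx^2$, that is, $h_\alpha T_\beta=T_\beta h_\alpha$.
\item[(G3)] $T_\gamma T_\delta=T_\delta T_\gamma$ for the two radii $\gamma,\delta$ of a once-punctured bigon.
\end{itemize}
The groupoid is connected, so the choice of $\Delta$ is immaterial for our theorems. The groups and actions attached to tagged triangulations are transported from the ordinary ones, and we shall not need them.

\begin{lemma}\label{le:basic}
$(a)$ In the situation of {\rm(G1)}, the relation $Br_m(T_\alpha,T_\beta)$ holds.

$(b)$ $h_\alpha^{-1}T_\beta h_\alpha$ equals $T_\beta$ if $\alpha\not\to\beta$, and equals $T_\alpha^{-1}T_\beta T_\alpha$ if $\beta\not\to\alpha$. For the new arc $\alpha'$ one has $h_\alpha^{-1}T_{\alpha'}h_\alpha=T_\alpha$.

$(c)$ If $\Delta$ has no self-folded triangles, then the $T_\alpha$ generate $Br_\Delta$.
\end{lemma}

\begin{proof}
In (a), $T_\alpha=yx$, $T_\beta=xy$, and $x^2=y^m$ commutes with $x$ and $y$. So both sides reduce to $x^{m+2}$. Part (b) follows from (G2) at $\Delta$ and at $\mu_\alpha\Delta$, together with $T_\alpha=h_{\alpha'}h_\alpha$. Part (c) is \cite[Theorem 3.29]{BHR}.
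\end{proof}

Each relation involves only the triangles adjacent to two arcs. Hence, if $(\Sigma',\Delta')$ is a component of the result of cutting $\Sigma$ along arcs of $\Delta$, there is a natural homomorphism $Br_{\Delta'}\to Br_\Delta$ with $T_\gamma\mapsto T_\gamma$.

\subsection{Flips as braids}\label{sec:theta}
Let $C_n(Y)$ be the space of $n$-point subsets of the interior of $Y$. The configurations with one point in each triangle form a contractible set, which serves as a base point. The identity component of the homeomorphism group of $\Sigma$ is contractible, so isotopies of $\Delta$ cause no ambiguity.

Let $\alpha=ik$ be the diagonal of a clockwise quadrilateral $ijkl$. Define $\Theta(h_\alpha)$ as the clockwise quarter turn of its two points, from the triangles $ijk,kli$ to $jkl,lij$ respectively. If $\ell$ is an orbifold loop in a clockwise triangle $(\ell,a,b)$, let $\Theta(h_\ell)$ move the point of this triangle half a turn clockwise around the orbifold point. These motions drag the old arc to the following path in the new triangulation, and fix the other edges:
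\begin{equation}\label{eq:drag}
ik\mapsto ij\cdot jl\cdot lk,\qquad \ell\mapsto a\,\ell'a^{-1}.
\end{equation}
Thus $\Theta(T_\alpha)$ is the clockwise half twist $\sigma_\alpha$ along the edge dual to $\alpha$. For the loop $\ell$ around $q\in X$ we get $\Theta(T_\ell)=L_q$.

We shall use the classical presentation
\begin{equation}\label{eq:B2}
\langle L,\sigma\mid Br_4(L,\sigma)\rangle=\langle r,\sigma\mid r^2\sigma=\sigma r^2\rangle,\qquad r=L\sigma,
\end{equation}
of the two-strand braid group of an annulus or a punctured disk.

\begin{proposition}\label{pr:theta}
The paths $\Theta(h_\alpha)$ satisfy {\rm(G1)} and {\rm(G2)} in $C_n(Y)$, and satisfy {\rm(G3)} modulo the $L_p^2$. They therefore define $\Theta:Br_\Delta\to N(\Sigma)$, compatibly with cutting.
\end{proposition}

\begin{proof}
The two moving points stay adjacent to the sides $jk$ and $li$, which are the sides that do not follow $\alpha$. The same holds for the side $b$ at an orbifold loop. So if $\alpha\not\to\beta$, the dual of $\beta$ is dragged to the dual of $\beta$. This gives (G2). In (G3) the two half twists are $\sigma$ and $L_p^{\pm1}\sigma L_p^{\mp1}$. They commute modulo $L_p^2$ by \eqref{eq:B2}.

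For (G1) with $m=2$ the supports are disjoint. For $m=3,4$ it suffices to work in a pentagon, or in a triangle with one point removed. By Artin's theorem, a braid there is determined by its action on paths, so we may compute with \eqref{eq:drag}.

In the pentagon take $\alpha=13$ and $\beta=14$, and write paths as sequences of vertices. Then $x^2$ gives $13\mapsto1243$ and $14\mapsto1254$. The successive substitutions $14\mapsto1354$, $13\mapsto1253$, $53\mapsto5243$ of $y^3$ give the same result.

In the triangle, number the vertices clockwise by $v\in\Z/3$. Let $s_v$ be the side from $v$ to $v+1$, let $d_v$ be the arc from $v-1$ to $v+1$ that cuts off $v$, and let $\ell_v$ be the clockwise loop at $v$. Then
\begin{align*}
x&:\quad d_v\mapsto s_{v-1}d_{v+1}s_{v+1}^{-1},& \ell_v&\mapsto s_v\ell_{v+1}s_v^{-1},\\
y&:\quad d_v\mapsto s_{v-1}d_{v-1}^{-1}\ell_{v+1},& \ell_v&\mapsto d_{v+1}\ell_{v-1}d_{v+1}^{-1}.
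\end{align*}
Three consecutive flips $y$ give
\begin{gather*}
d_2\mapsto s_1d_1^{-1}\ell_3\mapsto s_1\ell_2d_1^{-1}\mapsto s_1d_3s_3^{-1},\\
\ell_1\mapsto d_2\ell_3d_2^{-1}\mapsto s_1d_1^{-1}\ell_3d_1s_1^{-1}\mapsto s_1\ell_2s_1^{-1}.
\end{gather*}
In each case the remaining flip of $y^4$ has no effect on the word. By rotational symmetry, $y^4=x^2$.
\end{proof}

\subsection{Triangle groups}
Put $W=S\setminus(Z\cup X)$. Let $\Pi$ be the fundamental groupoid of $W$ on the base points $I_b\cup P$, modulo the squares of small loops around $Z\cup X$. This is the fundamental groupoid of the orbifold with cone points of order two at $Z\cup X$. Mapping classes act on $\Pi$.

If $c$ bounds a disk with no cone point, then $c=1$ in $\Pi$. If the disk has one cone point, then $c^2=1$. Hence \emph{collision twists and the braids $L_p^2$ act trivially on $\Pi$}. In particular $B(\Sigma)$ acts on $\Pi$.

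The next proof uses the ramified double cover of $S$. Its relevance to triangle groups is pointed out in the introduction of \cite{BHR}; see also \cite{GK}.

\begin{proposition}\label{pr:Pi}
An element $g\in Br_\Delta$ acts trivially on $\TT_\Delta$ if and only if $\Theta(g)$ acts trivially on $\Pi$.
\end{proposition}

\begin{proof}
We may assume that $\Delta$ has no self-folded triangles. The non-pending edges of $\Delta$ form a deformation retract of $W$. So they generate $\Pi$, subject to $(\alpha_1\alpha_2\alpha_3)^2=1$ for triangles and $\ell^2=1$ for orbifold loops.

Parity of length defines a connected double cover $\widetilde\Pi$ with objects $i^\pm$. Let $t_\gamma$ be the lift of $\gamma$ that starts at a positive object. The other lift is $t_{\bar\gamma}^{-1}$, and the relations lift to
\[t_{\alpha_1}t_{\bar\alpha_2}^{-1}t_{\alpha_3}=t_{\bar\alpha_3}t_{\alpha_2}^{-1}t_{\bar\alpha_1},\qquad t_\ell=t_{\bar\ell}.\]
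Let $\TT'$ be the group with this presentation. It is the free product of a vertex group of $\widetilde\Pi$ and the free group on a spanning tree, so each set of morphisms of $\widetilde\Pi$ embeds in it. The substitutions \eqref{eq:drag} lift to
\[t_{ik}\mapsto t_{ij}t_{lj}^{-1}t_{lk},\qquad t_\ell\mapsto t_at_{\ell'}^{-1}t_{\bar a},\]
which are the monomial mutations of \cite[Section 4.1]{BHR}. Thus $g$ is trivial on $\TT'$ exactly when it is trivial on $\Pi$. Without $0$-punctures, $\TT_\Delta=\TT'$ by definition.

A $0$-puncture with loop $\ell$ and pending arc $\eta$ adds generators $t_\eta,t_{\bar\eta}$ with $t_\ell=t_\eta t_{\bar\eta}$. So it adds a free factor $\langle t_\eta\rangle$. By \cite[Theorem 4.17]{BHR}, $T_\ell(t_\eta)=t_at_{\bar b}^{-1}t_\eta$, and the other generators fix $t_\eta$. In $\Pi$ we have $T_\ell(\ell)=(ab)\ell(ab)^{-1}$. By induction on word length, every $g$ satisfies
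\[g(t_\eta)=\tilde wt_\eta,\qquad g(\ell)=w\ell w^{-1}\]
for some even loop $w$ with lift $\tilde w$.

If $g$ is trivial on $\Pi$, then $w$ commutes with $\ell$. The orbifold is Euclidean or hyperbolic, and $\ell$ is a half turn. Its centralizer fixes its center and so equals $\{1,\ell\}$. As $w$ is even, $w=1$.
\end{proof}

\section{Presentations of surface braid groups}\label{sec:pres}

In this section $S$ has boundary and $Z\subset Y$ is any set of $n$ points. We write $B(Y),A(Y),N(Y)$ for the groups defined in the introduction. For a connected subsurface $Y'$ we use the same notation, with base configuration $Y'\cap Z$. We describe how $N$ changes when a strand, a puncture or a band is added. Two standard devices are used.

\emph{Walls.} Let $\lambda$ be a union of disjoint proper arcs in $Y$ with connected complement; the arcs may end at points of $P\cup X$. Configurations with exactly $k$ points on $\lambda$ form a submanifold of codimension $k$ in $C_n(Y)$. For $k=1$, each arc contributes one connected two-sided wall. By general position and van Kampen's theorem, $\pi_1C_n(Y)$ arises from $\pi_1C_n(Y\setminus\lambda)$ in two steps. First adjoin, for each wall, a loop that crosses it once and conjugates one push-off of its fundamental group to the other. Then kill one meridian of each component with $k=2$.

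\emph{Descent.} Suppose that the fundamental group of a graph of spaces maps to a group $A$, and that every edge group maps onto $A$. The corresponding covering has the same graph, so the kernel is obtained by replacing each vertex and edge group by its kernel. If a relator in the kernel commutes with a subgroup that maps onto $A$, then its normal closure in the whole group equals its normal closure in the kernel.

A \emph{chain} is an embedded path that starts on the boundary and passes through points $z_1,z_2,\dots$ of $Z$ in this order. Let $\sigma_i$ be the half twist along its segment $z_iz_{i+1}$. Let $Y_i$ be the complement of a thin neighborhood of its part up to $z_i$. Note that $B(Y_i)\to A(Y)$ is onto when $i<n$.

\begin{lemma}[Adding a strand]\label{le:strand}
Let $P=\emptyset$ and $n\ge3$. Then $N(Y)$ is generated by $N(Y_1)$ and $\sigma_1$. If $n\ge4$ or $A(Y)=0$, then
\[N(Y)=\langle N(Y_1),\sigma_1\mid [\sigma_1,N(Y_2)]=1,\ Br_3(\sigma_1,\sigma_2)\rangle.\]
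\end{lemma}

\begin{proof}
Extend the chain through all of $Z$, and cut $Y$ into a disk along arcs that miss the chain. The walls give a presentation of $B(Y)$ on $\sigma_1,\dots,\sigma_{n-1}$ and loops $a_s\in B(Y_{n-1})$. Its relations are Artin's relations, the relations $[a_s,\sigma_i]=1$ for $i\le n-2$, and the meridians.

The meridians can be chosen to move only $z_{n-1}$ and $z_n$ inside $Y_{n-2}$, so they are already trivial in $B(Y_{n-2})$. Hence every relation holds in $B(Y_1)$, or says that $\sigma_1$ commutes with an element of $B(Y_2)$, or is $Br_3(\sigma_1,\sigma_2)$. This proves the presentation with $B$ in place of $N$. The last relator commutes with $B(Y_3)$, and descent gives both claims.
\end{proof}

Next let $q\in P\cup X$, and let $Y'$ be $Y$ cut along an arc from $q$ to the boundary. Take a chain in $Y'$ that starts at $q$, and let $L=L_q$ move $z_1$ along it.

\begin{lemma}[Adding a puncture]\label{le:puncture}
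Let $n\ge2$. If $q\in X$, then $N(Y)$ is generated by $N(Y')$ and $L$. If $n\ge3$ or $A(Y')=0$, the following hold.

$(a)$ For $q\in X$, $\ N(Y)=\langle N(Y'),L\mid [L,N(Y'_1)]=1,\ Br_4(L,\sigma_1)\rangle$.

$(b)$ For $q\in P$, the group $N(Y)$ is the pushout of two copies $N(Y')$ and $LN(Y')L^{-1}$ over $N(Y'_1)$, modulo the relation $[\sigma_1,L\sigma_1L^{-1}]=1$.
\end{lemma}

\begin{proof}
There is one wall, and it gives $[L,B(Y_1')]=1$. The meridian is supported in a punctured disk with two strands, so by \eqref{eq:B2} it follows from $Br_4(L,\sigma_1)$. This relator commutes with $B(Y_2')$. Descent gives (a) and the claim on generators.

For $q\in P$ we have $A(Y)=A(Y')\oplus\Z/2$. So we must impose $L^2=1$ on the group in (a) and take the subgroup of words of even degree in $L$. Now
\[\langle G,L\mid L^2=1,\ [L,H]=1\rangle=(G*_HG)\rtimes\Z/2,\]
and $Br_4(L,\sigma_1)$ becomes the commutation relation in (b).
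\end{proof}

Finally, let $[0,3]\times[0,1]\subset Y$ be a rectangle with horizontal sides on $\partial Y$, such that the arcs $\lambda_j=\{j\}\times[0,1]$ are nonseparating. Suppose that it meets $Z$ exactly in the points $z_j=(j+\frac12,\frac12)$, $j=0,1,2$. Write $[\lambda_i,\lambda_j]$ for the part between two of the arcs. From now on $\sigma_j$ is the half twist along the horizontal segment $z_{j-1}z_j$. Put
\[G_j=N(Y\setminus\lambda_j),\qquad H_j=N(Y\setminus[\lambda_j,\lambda_{j+1}]).\]
Thus $\sigma_2\in G_1$ and $\sigma_1\in G_2$.

\begin{lemma}[Adding a band]\label{le:band}
Let $P=\emptyset$ and $n\ge3$. Then $N(Y)$ is generated by $G_1$ and $\sigma_1$. If $n\ge4$ or $A(Y\setminus\lambda_1)=0$, then $N(Y)$ is the pushout $G_1*_{H_1}G_2$ modulo $Br_3(\sigma_1,\sigma_2)$.
\end{lemma}

\begin{proof}
Choose an isotopy $f_t$ of $Y$, $0\le t\le1$, that translates $[\lambda_0,\lambda_2]$ horizontally by $t$. The complement of this rectangle is connected, so we can arrange that $f=f_1$ preserves $Z$. Let $r$ be the braid $f_t(Z)$. Use powers of $f$ to define $\lambda_j,z_j,\sigma_j,G_j,H_j$ for all $j\in\Z$.

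The loop $r$ crosses the wall of $\lambda_1$ once. The wall relation is $rgr^{-1}=f(g)$ for $g\in B(Y\setminus[\lambda_0,\lambda_1])$. Put $f_t=f_{t-1}f$ for $1\le t\le2$. The arcs $f_t^{-1}(\lambda_1)$ sweep out $[\lambda_{-1},\lambda_1]$ by vertical segments, and the two points of $\sigma_0$ are vertically aligned exactly once. So the square $(s,t)\mapsto f_t(\sigma_0(s))$ meets the stratum $k=2$ once, transversally. Its boundary gives the meridian relation $r^2\sigma_0r^{-2}=\sigma_2$.

We have $A(Y)=A(Y\setminus\lambda_1)\oplus\Z r$. The wall group maps onto the first summand. So does $B(Y\setminus[\lambda_{-1},\lambda_1])$, which centralizes the relator $\sigma_0^{-1}r^{-2}\sigma_2r^2$. Descent applies, except that the covering graph is now a line. It gives the following presentation.
\begin{itemize}
\item[$(*)$] $N(Y)$ is generated by the groups $G_j$, $j\in\Z$. The relations identify the images of $H_j$ in $G_j$ and $G_{j+1}$, and the copies of $\sigma_j$ in $G_{j-1}$ and $G_{j+1}$.
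\end{itemize}
Lemma \ref{le:strand}, for the chain $z_j,z_{j-1},z_{j-2}$, shows that $G_{j+1}$ is generated by $H_j$ and $\sigma_j$. Symmetrically, $G_{j-1}$ is generated by $H_{j-1}$ and $\sigma_j$. The first claim follows by induction on $|j|$.

Let $E$ be the group in the second claim, and let $\phi_1,\phi_2$ be the natural maps from $G_1,G_2$ to $E$. Suppose that $\phi_{j-1},\phi_j$ have been defined, agree on $H_{j-1}$, and satisfy $Br_3(\phi_{j-1}(\sigma_j),\phi_j(\sigma_{j-1}))$. Define $\phi_{j+1}:G_{j+1}\to E$ by
\[\phi_{j+1}|_{H_j}=\phi_j|_{H_j},\qquad \phi_{j+1}(\sigma_j)=\phi_{j-1}(\sigma_j).\]
We check the relations of Lemma \ref{le:strand}. The braid relation holds by assumption. On $N(Y\setminus[\lambda_{j-1},\lambda_{j+1}])$ the maps $\phi_j$ and $\phi_{j-1}$ agree, and this group commutes with $\sigma_j$ in $G_{j-1}$. So $\phi_{j+1}$ is well defined.

Since $\sigma_{j+1}\in H_{j-1}$, the pair $\phi_j(\sigma_{j+1}),\phi_{j+1}(\sigma_j)$ is the image under $\phi_{j-1}$ of $\sigma_{j+1},\sigma_j$. It therefore satisfies $Br_3$, and the induction continues. The same argument works for decreasing $j$. By $(*)$, the $\phi_j$ define a left inverse of the surjection $E\to N(Y)$.
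\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem \ref{th:iso}}\label{sec:iso}

Surjectivity follows from the next lemma on passing to the quotient by the $L_p^2$.

\begin{lemma}\label{le:onto}
Suppose that $\Sigma$ is not the once-punctured torus and that $\Delta$ has no self-folded triangles. Then the braids $\Theta(T_\gamma)$ generate the kernel of $\pi_1C_n(Y)\to H_1(S\setminus P)$.
\end{lemma}

\begin{proof}
Consider the graph on $Z$ whose edges are dual to the flippable arcs other than orbifold loops. It has no loop edges, and its regular neighborhood $Y^0$ is a deformation retract of $S\setminus P$. The half twists along a spanning tree generate the braid group of a disk. If $n\ge3$, add the remaining edges one at a time and apply Lemma \ref{le:band}. This shows that the $\sigma_\gamma$ generate $N(Y^0)$.

If $n\le2$, the graph has at most two edges, because three edges occur only for the once-punctured torus and the thrice-punctured sphere. Then $Y^0$ is a disk or an annulus, and the same conclusion follows from \eqref{eq:B2}.

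Finally, add the points of $X$ one at a time, using Lemma \ref{le:puncture}. For $n=1$ this step is clear, since $Y^0$ is then a disk.
\end{proof}

Now let $\Sigma\ne\ex$ have boundary. We prove injectivity by induction on the number of internal arcs. It suffices to construct a surjection $\Psi:N(\Sigma)\to Br_\Delta$ with $\Theta\Psi=\mathrm{id}$.

Write $\Sigma_\gamma$ for $\Sigma$ cut along $\gamma$. Each such surface below contains a triangle and at least two boundary segments, so it is neither degenerate nor $\ex$. By induction, inverting $\Theta$ for $\Sigma_\gamma$ gives a homomorphism $\Psi_\gamma:N(\Sigma_\gamma)\to Br_\Delta$. Let $\varepsilon$ denote a boundary segment of $\Sigma$.

\medskip
\emph{Case 1: $P\ne\emptyset$.} Choose $\Delta$ so that it contains a once-punctured bigon with side $\varepsilon$, puncture $p$ and radii $\alpha,\beta$. Let $\Sigma_0$ be $\Sigma$ with the triangle bounded by $\varepsilon,\alpha,\beta$ removed.

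Apply Lemma \ref{le:puncture}(b), cutting along $\beta$. Take the chain that runs from $p$ into this triangle and then across $\alpha$. The hypothesis holds, since $n=2$ forces $\Sigma_\beta$ to be a disk without ordinary punctures. Here
\[N(Y')=N(\Sigma_\beta),\qquad N(Y'_1)=N(\Sigma_0),\qquad \sigma_1=\sigma_\alpha.\]
Pushing $z_1$ around $p$ in the appropriate direction carries $\beta$ to $\alpha$, up to sliding an endpoint along $\varepsilon$. This identifies the second copy of $N(Y')$ with $N(\Sigma_\alpha)$, and $L\sigma_1L^{-1}$ with $\sigma_\beta$.

The maps $\Psi_\alpha,\Psi_\beta$ agree on $N(\Sigma_0)$, because $\Theta$ is onto for $\Sigma_0$. The elements $T_\alpha,T_\beta$ commute by (G3). So $\Psi$ is defined. Flips inside $\Sigma_0$ lead to a triangulation without self-folded triangles. There every generator $T_\gamma$ comes from $\Sigma_\alpha$ or $\Sigma_\beta$, so $\Psi$ is onto.

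\medskip
\emph{Case 2: $P=\emptyset$, $S$ is not a disk, and $n\ge3$.} By \eqref{eq:n} and $\Sigma\neq\ex$, either $n\ge4$ or $S$ is an annulus.

Take a nonseparating arc $\alpha$. In $\Sigma_\alpha$, cut off a triangle bounded by a copy of $\alpha$, an adjacent segment $\varepsilon$ and an arc $\beta$. Its complement $\Sigma_0$ is connected and has at least two triangles. Triangulate $\Sigma_0$ so that $\alpha$ and $\beta$ lie in different triangles; if they lie in the same one, flip its third side.

The triangle that was cut off, together with thin neighborhoods of $\alpha$, $\beta$ and their dual edges, forms a rectangle as in Lemma \ref{le:band}. For this rectangle
\[G_1=N(\Sigma_\alpha),\quad G_2=N(\Sigma_\beta),\quad H_1=N(\Sigma_0),\quad \sigma_1=\sigma_\alpha,\quad\sigma_2=\sigma_\beta.\]
Again $\Psi_\alpha,\Psi_\beta$ agree on $N(\Sigma_0)$. The relation $Br_3(T_\alpha,T_\beta)$ holds by Lemma \ref{le:basic}(a). So Lemma \ref{le:band} defines $\Psi$, and $\Psi$ is onto by Lemma \ref{le:basic}(c).

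\medskip
\emph{Case 3: $P=\emptyset$, $S$ is a disk, $X\neq\emptyset$, and $n\ge2$.} Choose a triangle bounded by $\varepsilon$, an orbifold loop $\ell$ and an arc $\alpha$. Let $\Sigma_\ell$ be $\Sigma$ without the inside of $\ell$, and let $\Sigma_0$ be $\Sigma_\ell$ without this triangle.

By Lemma \ref{le:basic}(a), $Br_4(T_\ell,T_\alpha)$ holds and $T_\ell$ commutes with every $T_\gamma$ from $\Sigma_0$. By Lemma \ref{le:onto}, the latter generate $\Psi_\ell(N(\Sigma_0))$. So Lemma \ref{le:puncture}(a) extends $\Psi_\ell$ by $L\mapsto T_\ell$ to the required surjection.

\medskip
\emph{Case 4: the remaining surfaces.} By \eqref{eq:n} there are three possibilities. For an unpunctured polygon, use a fan triangulation, Artin's presentation and Lemma \ref{le:basic}. For a disk with $n=1$ and $X\neq\emptyset$, the group $N(\Sigma)=\pi_1(Y)$ is free on the $\Theta(T_\ell)$. For the annulus with $n=2$, the group $N(\Sigma)$ is free on the two half twists, by \eqref{eq:B2}. In the last two cases Lemma \ref{le:basic}(c) finishes the proof. \qed

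\subsection{Proof of Theorem \ref{th:kernel}}\label{sec:kernel}

The next lemma is a form of the Birman--Hilden theorem \cite{BH}. The use of squarefree words to prove it is taken from Bacardit and Dicks \cite{BD}.

\begin{lemma}\label{le:BH}
Let $\partial S\neq\emptyset$, and let $g$ be a mapping class of $(S,Z\cup X)$ relative to $\partial S$. If $g$ fixes all morphisms of $\Pi$ between points of $I_b$, then $g=1$.
\end{lemma}

\begin{proof}
Cut $W$ into a disk along disjoint arcs that avoid $I_b$, among them one slit from each cone point to $\partial S$. A path between points of $I_b$ is recorded by its word of crossings. For a simple arc with the least number of crossings, this word is reduced.

Such a word contains no square of a slit letter. Otherwise some subarc cuts off the corner of the disk at the tip of that slit. Continue this subarc through its end nearer to the tip. It re-enters the corner. Being simple and reduced, it must cross the slit again in the same direction, still nearer to the tip. This would go on forever.

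So the word stays reduced when the slit letters are made involutions. The groupoid $\pi_1(W,I_b)$ is generated by simple arcs $\gamma$ whose words have length at most one. For these, $g(\gamma)$ has the same word as $\gamma$, except possibly for the sign of a slit letter. That sign is preserved because $g$ preserves orientation. Thus $g$ acts trivially on $\pi_1(W,I_b)$, and $g=1$ by the Alexander method.
\end{proof}

Let $M$ be the group of mapping classes of $S$ that fix $\partial S\cup P\cup X$ pointwise and $Z$ setwise. Let $J$ be the kernel of its action on $\Pi$. By Lemma \ref{le:BH}, elements of $J$ become trivial when $P$ is forgotten. By the Birman exact sequence, $J$ lies in the pure braid group $Q$ of $P$ in $W$.

An element of $Q$ acts on a path from $I_b$ to $p\in P$ by appending the strand of $p$. Therefore $J$ is the kernel of the composite
\[Q\twoheadrightarrow\prod_{p\in P}\pi_1(W,p)\twoheadrightarrow\prod_{p\in P}Aut_\Pi(p).\]
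The kernel of the first map is normally generated by meridians of the diagonals in $W^P$ (compare \cite{G}). These are the collision twists of the first kind. The kernel of the second map is normally generated by squares of loops around $X$ and $Z$. These lift to collision twists of the second kind and to the $L_p^2$. Hence $J$ is the normal closure in $M$ of the collision twists and the $L_p^2$.

Let $M_0\subset M$ consist of the classes supported outside a half-disk that contains $Z$ and misses $P\cup X$. This subgroup splits the Birman sequence that forgets $Z$, so
\[M/\langle\!\langle L_p^2\rangle\!\rangle=B(\Sigma)\rtimes M_0.\]
Every collision twist is conjugate in $M$ to one in $M_0$. Let $J_0$ be the normal subgroup of $M_0$ generated by those in $M_0$. The image of $J$ is the normal closure of $J_0$, which is $[B(\Sigma),J_0]\rtimes J_0$. So the kernel of the action of $B(\Sigma)$ on $\Pi$ is $[B(\Sigma),J_0]$.

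This kernel contains $K$. It is also contained in $K$, because the generating set of $K$ is invariant under conjugation. Finally, collision twists act trivially on $H_1(S\setminus P)$, so $K\subset N(\Sigma)$. Proposition \ref{pr:Pi} completes the proof. \qed

\subsection{Proof of Theorem \ref{th:torus}}\label{sec:torus}

Theorem \ref{th:kernel} gives $\ker\pi_\Delta=\ker\Theta$, since $\ex$ has no collision twists.

\medskip
\emph{Step 1: the relation fails in $Br_\Delta$.} A flip replaces clockwise triangles $(\alpha,a,b)$, $(\alpha,c,d)$ by $(\alpha',b,c)$, $(\alpha',d,a)$. It follows that all triangulations of $\ex$ have the stated form. If the new arc is identified with the flipped one, the labels $1,2,3,4$ become
\[2,1,3,4\ \text{ (flip at 1 or 2)},\qquad 3,1,4,2\ \text{ (flip at 3)},\qquad 2,4,1,3\ \text{ (flip at 4)}.\]
Let $F_k$ stand for the flip at the arc currently labelled $k$, and in this step list flips from left to right. The relations (G1) for $2\to3$, $2\to4$, $3\to1$, $4\to1$, $3\to4$ read
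\begin{gather*}
F_3F_1=F_2F_3F_3,\qquad F_4F_4=F_2F_4F_2,\qquad F_1F_3=F_3F_3F_2,\\
F_1F_4=F_4F_2F_3,\qquad F_4F_1=F_3F_2F_4.
\end{gather*}
They imply (G2) for these pairs. The only other relation is (G2) for $1\to2$, namely $F_2F_2F_1=F_1F_2F_2$. All six relations are satisfied by
\[F_1=1,\qquad F_3=F_2^{-1}=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad F_4=\begin{pmatrix}1&1\\-1&0\end{pmatrix}.\]
Indeed, only the second needs checking, and both of its sides equal $\left(\begin{smallmatrix}0&1\\-1&-1\end{smallmatrix}\right)$.

Send each sequence of flips to the inverse of its matrix product. This defines a homomorphism $\rho:Br_\Delta\to SL_2(\Z)$. The loops $T_1,\dots,T_4$ are $F_1F_2$, $F_2F_1$, $F_3F_4$, $F_4F_3$. In terms of the transvections $\tau_v(u)=u-\det(v,u)v$, we get
\[\rho(T_1)=\rho(T_2)=\tau_{(0,1)},\qquad\rho(T_3)=\tau_{(1,0)},\qquad\rho(T_4)=\tau_{(1,-1)}.\]
The two elements in \eqref{eq:missing} map to $\tau_u$ and $\tau_v$, where $u=(-1,2)$ and $v=(1,1)$. The braid relation would force $\tau_u\tau_v(u)=\pm v$. But $\det(u,v)=-3$, so $\tau_u\tau_v(u)=-8u-3v$. Hence \eqref{eq:missing} fails.

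\medskip
\emph{Step 2: a presentation of $N(\ex)$.} Put $a=T_3$, $b=T_4$, $c=T_1$, $w=T_2$, and use the same letters for the half twists. Let $e_k=b,a,c$ for $k\equiv0,1,2\pmod3$ respectively. Define words $u_k$, $k\in\Z$, by
\[u_1=w,\qquad u_{k+1}=\begin{cases}e_ku_ke_k^{-1}&\text{if $k$ is odd},\\ e_k^{-1}u_ke_k&\text{if $k$ is even}.\end{cases}\]
Let $R_k$ be the relation $Br_3(u_k,e_k)$, which is equivalent to $Br_3(u_{k+1},e_k)$. Put
\[E=\langle a,b,c,w\mid Br_3(a,b),\ Br_3(b,c),\ Br_3(c,a),\ R_k\ (k\in\Z)\rangle.\]
This group has an automorphism $\vartheta$ with $e_k\mapsto e_{k+2}$ and $u_k\mapsto u_{k+2}$. We claim that $E=N(\ex)$.

Use the presentation $(*)$, which is valid for $n=3$, with $\lambda_1,\lambda_2$ the arcs $3,4$. Choose $r$ to rotate the three points along the cycle of edges dual to $3,4,1$. Then $f$ acts by $a\mapsto b\mapsto c\mapsto a$. The edge dual to $2$ leaves this cycle on one side and returns on the other. The map $f$ slides one of its ends past the corner $2\to3$, and the other past the corner $1\to2$ of the triangle $(1,2,4)$. Thus $f(w)=c^{-1}awa^{-1}c=u_3$, and this identity holds already in $G_2$. The relations $R_0,R_1$ hold for the half twists, hence so do all $R_k$. We obtain a surjection $E\to N(\ex)$.

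The group $G_2$ belongs to an annulus with three points, and the arcs of $a,u_2,c$ form a triangle around its core. By Lemma \ref{le:band} for this annulus, $G_2$ is presented by the three braid relations among these elements. So there is an obvious map $\phi_2:G_2\to E$. Put $\phi_j=\vartheta^{j-2}\phi_2f^{2-j}$.

The group $H_1$ is generated by $c$ and $w$, and $\phi_2f=\vartheta\phi_2$ holds on both. Moreover $\sigma_1=a$ and $\sigma_3=c=\vartheta^2(a)$. So the $\phi_j$ respect $(*)$ and give the inverse map $N(\ex)\to E$.

\medskip
\emph{Step 3: one relation suffices.} Since $cac^{-1}=a^{-1}ca$, the relation \eqref{eq:missing} is equivalent to $R_{-2}$. It remains to show that it implies all $R_k$ in $Br_\Delta$.

The relations $R_0,R_1$ and the braid relations among $a,b,c$ hold by Lemma \ref{le:basic}(a). After the flip at $4$ or at $3$, the former arcs $1,2$ share exactly one triangle. Lemma \ref{le:basic} then gives $Br_3(b^{-1}cb,w)$ and $Br_3(a^{-1}ca,w)$. These are $R_{-1}$ and $R_2$.

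After the flip at $4$, the generators with labels $1,2,3,4$ pull back to $a,\,b^{-1}cb,\,b,\,w$. The relation $R_{-1}$ of that triangulation therefore reads $Br_3(w^{-1}aw,b^{-1}cb)$. This is $Br_3(u_2,cbc^{-1})$, which is equivalent to $R_3$. So $R_{-1},\dots,R_3$ hold in $Br_\Delta$.

Given $R_0$ and $R_2$, conjugation by $aw$ sends the pair $(bwb^{-1},a^{-1}ca)=(w^{-1}bw,a^{-1}ca)$ to
\[(aba^{-1},\,u_2cu_2^{-1})=(b^{-1}ab,\,u_3).\]
Conjugating further by $b$ gives $(e_4,u_4)$. Thus $R_{-2}$ is equivalent to $R_4$. Now shift the indices, inverting all letters when the shift is odd. The same computation shows that $R_k$ is equivalent to $R_{k+6}$, given $R_{k+2}$ and $R_{k+4}$. So the six consecutive relations $R_{-2},\dots,R_3$ imply all the others. \qed

\subsection{Proof of Theorem \ref{th:main}}\label{sec:main}

In cases (a) and (b) there are no collision twists, so $\pi_\Delta$ is injective by Theorems \ref{th:iso} and \ref{th:kernel}. For $\ex$ it is not injective, by Theorem \ref{th:torus}. Three cases remain.

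\medskip
\emph{Case 1: the once-punctured torus.} Write $S=\mathbb C/\Lambda$ with the puncture at $0$, and take a triangulation by straight segments. The involution $z\mapsto-z$ exchanges its two triangles. The dual edges pass through the three points of order two. The symmetric configurations $\{z,-z\}$ form a sphere with four punctures, $U=(S\setminus S[2])/\pm$. The three half twists form a free basis of $\pi_1(U)$.

The map $\{z,z'\}\mapsto\pm(z-z')$ sends $C_2(S)$ to the orbifold $(S\setminus0)/\pm$. On $U$ it is induced by doubling, so it is an orbifold covering. Hence $\pi_1(U)$ embeds in $\pi_1C_2(S)$. The map from $\pi_1C_2(S)$ to the mapping class group of $(S,Z)$ has central kernel, and this kernel meets the free group $\pi_1(U)$ trivially.

By \cite{BH,MH}, a homeomorphism of a closed oriented hyperbolic $2$-orbifold that induces an inner automorphism of the orbifold group is isotopic to the identity relative to the cone points. So every nonempty reduced word in the three generators acts nontrivially on $\Pi$. By Lemma \ref{le:basic}(c) and Proposition \ref{pr:Pi}, $\pi_\Delta$ is injective.

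\medskip
\emph{Case 2: there are $p\in P$ and another point $q\in P\cup X$.} Here $\Sigma$ may be closed or not. Let $c$ bound a disk that contains $p,q$ and no other point of $P\cup X\cup Z$. Choose standard loops $u,v$ around $p,q$, based at some $z\in Z$, with $uv$ parallel to $c$. Let $L_p$ move $z$ along $u$. The pure braid
\[\kappa=[L_p,D_c^2]\]
lies in $N(\Sigma)$ and acts trivially on $\Pi$.

Let $\Omega$ be the orbifold group of $S$ with cone points of order two at $P\cup X$. This orbifold is Euclidean or hyperbolic, and $u,v$ are half turns about distinct points. So $uv$ has infinite order. Recording the strand of $z$ gives a homomorphism from the pure braids in $B(\Sigma)$ to $\Omega$. Since $D_c$ conjugates $u$ by $(uv)^{\pm1}$, the image of $\kappa$ is $(uv)^{\pm4}\ne1$. Thus $\kappa\neq1$. By Theorem \ref{th:iso}, $\kappa$ has a preimage in $Br_\Delta$, and this is a nontrivial element of $\ker\pi_\Delta$.

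\medskip
\emph{Case 3: $\Sigma$ is closed, of genus at least two, with a single marked point $p$.} No triangulation contains a once-punctured bigon, so (G3) does not occur. By Proposition \ref{pr:theta}, $\Theta$ lifts to $\pi_1C_n(Y)$. The loop around $p$ is null-homologous in $Y$, so $L_p^2$ lies in the image by Lemma \ref{le:onto}. This braid is nontrivial, because its moving strand is nontrivial in the free group $\pi_1(Y)$. It acts trivially on $\Pi$, so $\pi_\Delta$ is not injective. \qed

\medskip
We finish with Example \ref{ex:D4}. The braid $\sigma_\alpha^{-1}\sigma_{\alpha'}$ becomes trivial when the first puncture is forgotten. So, as a mapping class, it pushes only that puncture. Likewise, the second entry of the commutator pushes only the second puncture. By the description of the action of $Q$ in Section \ref{sec:kernel}, the two entries commute on $\Pi$. Now consider the point of $Z$ in the triangle bounded by $\delta,\alpha,\alpha'$. Its strands in the two braids are $u$ and $v$, and these do not commute in $\Omega=\Z/2*\Z/2$.

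\end{document}
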